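# A short proof of convergence to the homogeneous cooling state for weakly inelastic hard spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mischler and Mouhot proved that the homogeneous Boltzmann equation for weakly inelastic hard spheres has a unique self-similar profile, which attracts all solutions. We give a short constructive proof of their theorem. From kinetic theory we quote only the Cauchy theory and the $L^2$ spectral gap of the elastic linearized operator. The proof also gives a threshold on the inelasticity that is independent of the initial datum, and better rates of convergence.

## 1. Introduction

### 1.1 The theorem

Let $N\ge2$, and let $b:[-1,1]\to[b_m,b_M]\subset(0,\infty)$ be Lipschitz, nondecreasing and convex. For $\alpha\in(0,1]$ put $\varepsilon=1-\alpha$, $\beta=(1+\alpha)/2$ and
$$u=v-v_*,\qquad v'=v+\tfrac\beta2(|u|\sigma-u),\qquad v'_*=v_*-\tfrac\beta2(|u|\sigma-u),\qquad\sigma\in\mathbb S^{N-1}.$$
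The symmetrized collision operator $Q=Q_\alpha$ is defined by
$$\int Q(f,g)\psi=\frac12\iiint f_*\,g\,|u|\,b(\hat u\cdot\sigma)\,(\psi'+\psi'_*-\psi-\psi_*)\,d\sigma\,dv\,dv_*.$$
It has zero mass and momentum. With $b_1=\frac18\int(1-\sigma_1)b(\sigma_1)\,d\sigma$,
$$\int Q(f,g)|v|^2=-(1-\alpha^2)\Gamma(f,g),\qquad \Gamma(f,g)=b_1\iint f_*\,g\,|u|^3.\tag{1}$$
Write $Dh=\nabla\cdot(vh)$. The equation in self-similar variables is
$$\partial_tg+\tau Dg=Q_\alpha(g,g).\tag{2}$$
A dilation and a change of time reduce it to the physical case $\tau=0$.

We write $\|h\|_w=\int|h|w$ and $\|h\|_j=\int|h|\langle v\rangle^j$, where $\langle v\rangle^2=1+|v|^2$. Thus $\|\cdot\|_0$ is the $L^1$ norm and $\|\cdot\|_j$ is the norm of $L^1_j$.

As in [MM], solutions are the nonnegative solutions of the Cauchy theory, recalled in (A) below. For a stationary solution $G$ this means $G\in L^1_3$. Equivalently, $G$ has finite energy and satisfies the energy balance $2\tau\int G|v|^2=(1-\alpha^2)\Gamma(G,G)$.

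**Theorem.** *There are $\alpha_*\in(0,1)$ and $a_*,\bar\lambda>0$, depending only on $N$ and $b$, such that the following holds for every mass $\rho>0$ and every $\alpha\in[\alpha_*,1)$. All constants are constructive and independent of $\alpha$.*

**(i)** *For each $\tau>0$, equation (2) has exactly one stationary solution with mass $\rho$ and zero momentum. Call it $\bar G_\alpha$ when $\tau=\tau_\alpha:=\rho(1-\alpha)$.*

**(ii)** *Let $M$ be the standard Gaussian, and $\bar G_1$ the centred Maxwellian of mass $\rho$ and temperature $\bar\theta_1=\frac{N^2}{8b_1^2}(\int M|v|^3)^{-2}$. The map $\alpha\mapsto\bar G_\alpha$ is $C^1$ from $[\alpha_*,1]$ into $W^{n,1}(e^{a_*|v|})$ for every $n$.*

**(iii)** *Here $\alpha=1$ is allowed. Let $w=e^{a|v|^\gamma}$ with $a>0$ and $0<\gamma<1$, and let $X_w$ be the subspace of $L^1(w)$ with zero mass and momentum. The operator*
$$\mathcal L_\alpha h=2Q_\alpha(\bar G_\alpha,h)-\tau_\alpha Dh,\qquad\operatorname{dom}\mathcal L_\alpha=\{h\in X_w:\ |v|h,\ \tau_\alpha Dh\in L^1(w)\},$$
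*is closed and generates a $C_0$-semigroup. It has the simple eigenvalue and eigenfunction*
$$\mu_\alpha=-\rho(1-\alpha),\qquad\phi_\alpha=-D\bar G_\alpha/\|D\bar G_\alpha\|_2.$$
*The rest of its spectrum lies in $\{\operatorname{Re}\xi\le-\rho\bar\lambda\}$, and $-\rho\bar\lambda<\mu_\alpha$. With $\Pi_\alpha$ the spectral projection,*
$$\|e^{t\mathcal L_\alpha}-e^{\mu_\alpha t}\Pi_\alpha\|_{X_w\to X_w}\le C_we^{-\rho\bar\lambda t}.$$
*The $\phi_\alpha$ are bounded in the Schwartz space, $\phi_\alpha(0)<0$, and $\phi_\alpha\to\phi_1$ as $\alpha\to1$. The function $\phi_1$ is a positive multiple of $(|v|^2-N\bar\theta_1)\bar G_1$.*

**(iv)** *Let $g_0\ge0$ have mass $\rho$, zero momentum, energy $\mathcal E_0$ and $\|g_0\|_3\le M_0$. The solution of (2) with $\tau=\tau_\alpha$ satisfies*
$$\|g_t-\bar G_\alpha\|_3\le C_*e^{\mu_\alpha t},\qquad C_*=C_*(\rho,\mathcal E_0,M_0).$$

**(v)** *Under the same hypotheses,*
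$$g_t=\bar G_\alpha+c_\alpha(t)\phi_\alpha+r_\alpha(t),\qquad|c_\alpha(t)|\le C_*e^{\mu_\alpha t},\qquad\|r_\alpha(t)\|_3\le C_*e^{2\mu_\alpha t}.$$
*There is also a constructive functional $\mathcal H$ such that $\mathcal H(g_t)\ge\|g_t-\bar G_\alpha\|_2$, and $\mathcal H(g_t)$ is strictly decreasing as long as $g_t\ne\bar G_\alpha$.*

### 1.2 Previous work and what is new

This contains Theorem 1.1 of Mischler and Mouhot [MM]. In their statement the endpoint $\alpha=1$ is meaningful only in (ii) and (iii), and the constant $C_*$ of (iv) is introduced but left out of the display. Our statement is stronger in these respects:

| | [MM] | Here |
|---|---|---|
| Threshold in (iv), (v) | depends on the datum | depends only on $N,b$ |
| Eigenvalue | $-\rho\varepsilon+O(\varepsilon^2)$ | $-\rho\varepsilon$ |
| Semigroup bound | loses derivatives and weights | no loss |
| Exponent in (iv) | $(1-\eta)\mu_\alpha$ | $\mu_\alpha$ |
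| Remainder exponent in (v) | $\frac32\mu_\alpha$ | $2\mu_\alpha$ |
| Data in (v) | smooth, with tail bounds | any datum in $L^1_3$ |

The proof in [MM] starts from the existence theorem of [MM2]. It uses Sobolev smoothing of the gain operator, propagation of regularity, pointwise lower bounds, Villani's entropy production inequality, and a singular perturbation analysis of resolvents. The spectral step was later streamlined for driven models [T, CL] and revisited for the present model in [ALT], which takes the profile and its uniqueness from the work of Mischler and Mouhot. I know of no other proof of the whole theorem.

We use none of the tools just listed. The proof has three steps.

1. **Fix the temperature** (§3). This removes the slow mode. The temperature is recovered from a scalar linear ODE.
2. **Prove one linear estimate near $M$** (§4). The drift is removed by a dilation, so the perturbation is no longer singular. This estimate gives existence, uniqueness, convergence, the spectrum and the dependence on $\alpha$. By Galilean invariance it also gives all the regularity.
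3. **Show that every solution comes near $M$** (§5). We apply the elastic $H$-theorem to a mollification of the solution. The mollifier supplies the needed smoothness and lower bound.

Several ingredients are borrowed ideas, and all are proved below.

- Rescaling by the temperature is standard in physics. The exact eigenfunction appears in Dufty and Brey [DB].
- The moment estimates follow [BGP, ACGM].
- The splitting in §4 follows [Mo, GMM].
- Smoothing by two successive collisions is an idea of [MW, Ab].
- The rotation fields in Lemma 7 go back to Boltzmann and were used quantitatively in [De].
- The functional $\mathcal H$ is the classical converse-Lyapunov construction, defined through the flow. It differs from the functional of [MM].

### 1.3 Quoted results

Both of the following also underlie [MM].

**(A) Cauchy theory** ([MMR, Theorem 1.2 and Proposition 3.2], [MM2, Proposition 3.1]). For $0\le f_0\in L^1_3$, the equation $\partial_tf=Q(f,f)$ has a unique nonnegative solution in $C([0,\infty);L^1_2)\cap L^\infty_{\rm loc}([0,\infty);L^1_3)$. It conserves mass and momentum. Every moment is locally bounded on $(0,\infty)$, and on $[0,\infty)$ if it is finite initially. We use no uniformity in $\alpha$ from this result.

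**(B) Elastic spectral gap** ([BM, Theorem 1.1]). The self-adjoint operator $L=2Q_1(M,\cdot)$ on $\mathsf H=L^2(M^{-1})$ satisfies $\langle Lp,p\rangle_{\mathsf H}\le-\lambda_0\|p-\mathsf Pp\|_{\mathsf H}^2$ with an explicit $\lambda_0>0$. Here $\mathsf P$ is the orthogonal projection onto $\operatorname{span}\{M,v_iM,|v|^2M\}$.

Replacing $g(t)$ by $\rho^{-1}g(t/\rho)$, we assume from now on that $\rho=1$. Constants $c,C$ never depend on $\alpha$. Finitely many times we require $\varepsilon$ to lie below a threshold depending only on $N$ and $b$. These requirements define $\alpha_*$.

## 2. The collision operator

Let $b_0=\int b(\sigma_1)\,d\sigma$ and $\nu_f(v)=b_0\int f_*|u|\,dv_*$. Then $Q(f,g)=Q^+(f,g)-\frac12(f\nu_g+g\nu_f)$, where $Q^+$ is the gain term. Put
$$h^y=h(\cdot-y),\qquad\Delta_yh=h^y-h,\qquad U_\ell h=\ell^{-N}h(\cdot/\ell),\qquad\mathbf m(h)=\int h\,(1,v,|v|^2).$$
We have
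$$Q(f^y,g^y)=Q(f,g)^y,\qquad Q(U_\ell f,U_\ell g)=\ell\,U_\ell Q(f,g),\qquad\ell\,\partial_\ell U_\ell=-DU_\ell.\tag{3}$$
If $w=\langle v\rangle^j$, or $w=e^{a\langle v\rangle^\gamma}$ with $\gamma\le1$, then $w',w'_*\le ww_*$. Since $|u|\le\langle v\rangle\langle v_*\rangle$,
$$\|Q(f,g)\|_w+\|Q^+(f,g)\|_w\le C\|f\|_{w\langle v\rangle}\|g\|_{w\langle v\rangle}.\tag{4}$$
"Interpolation" will mean the inequality $\|h\|_j^2\le\|h\|_0\|h\|_{2j}$.

### 2.1 Large velocities

Let $e$ be the direction of $v+v_*$. The elastic outgoing velocities have squared length at most $\frac12(1+|e\cdot\sigma|)(|v|^2+|v_*|^2)$. Also $v'=(1-\beta)v+\beta v'_{\rm elastic}$ with $\beta\ge\frac12$, and similarly for $v'_*$. By convexity, $\langle v'\rangle^2$ and $\langle v'_*\rangle^2$ are at most $\frac14(3+|e\cdot\sigma|)(\langle v\rangle^2+\langle v_*\rangle^2)$. This gives Povzner's inequality: for real $j\ge0$,
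$$\int b\,(\langle v'\rangle^j+\langle v'_*\rangle^j)\,d\sigma\le P_j(\langle v\rangle^2+\langle v_*\rangle^2)^{j/2},\qquad P_j=2b_M\int\Big(\frac{3+|\sigma_1|}4\Big)^{j/2}d\sigma\downarrow0.$$
Fix an integer $k\ge3$ with $P_k\le b_0/8$. We call the following weights *admissible*:

- $w=\langle v\rangle^j$ with an integer $j\ge k$;
- $w=e^{a\langle v\rangle^\gamma}$ with $a>0$ and $0<\gamma<1$, or with $0<a\le1$ and $\gamma=1$.

For the first kind,
$$\int b\,(w'+w'_*)\,d\sigma\le\tfrac{b_0}8(\langle v\rangle+\langle v_*\rangle)^j\le\tfrac{b_0}4w+C_jw_*.\tag{5}$$
For the second kind and any $\eta>0$,
$$\int b\,(w'+w'_*)\,d\sigma\le\eta\,ww_*+C_{\eta,\gamma}.\tag{6}$$
Indeed, the left side is at most $\sum_iP_{\gamma i}x^i/i!$ with $x=a\langle v\rangle^\gamma+a\langle v_*\rangle^\gamma$. Choose $i_0$ with $P_{\gamma i_0}\le\eta/2$. The terms with $i<i_0$ add up to at most $\frac\eta2x^{i_0}/i_0!+C_{\eta,\gamma}$, and (6) follows.

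The Taylor polynomials $e_n(x)=\sum_{i\le n}x^i/i!$ satisfy $e_n(x+y)\le e_n(x)e_n(y)$ for $x,y\ge0$. So (6) also holds, with the same constant, for $w=e_n(a\langle v\rangle^\gamma)$ and $n\ge i_0$.

Write $2Q(F,h)=K_Fh-\nu_Fh$, so that
$$\int(K_Fh)\psi=\iiint hF_*|u|\,b\,(\psi'+\psi'_*-\psi_*).\tag{7}$$
We shall study the linear equation with *background* $F$ and *source* $S$,
$$\partial_th+\kappa(t)Dh=2Q(F_t,h)+S_t.\tag{8}$$
Its solutions are taken continuous in $L^1(w)$ and locally integrable in time in $L^1(w\langle v\rangle)$. A dilation removes the drift and leaves an ODE for almost every $v$. Hence
$$\frac d{dt}\|h\|_w=\int\operatorname{sgn}(h)\,(2Q(F,h)+S)\,w+\kappa\int|h|\,v\cdot\nabla w.\tag{9}$$

**Lemma 1.** *Let $w$ be admissible, $F\ge0$, $\nu_F\ge c_0\langle v\rangle$ and $\|F\|_{w\langle v\rangle}\le C_0$. There are $R_0$ and $C$, depending on $w,c_0,C_0$, such that*
$$\|K_Fh\|_w\le\tfrac13\|\nu_Fh\|_w+C\|h\mathbf 1_{|v|\le R_0}\|_0.$$
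*If each $F_t$ satisfies these hypotheses and $0\le\kappa\le c_0/6$, then solutions of (8) satisfy*
$$\frac d{dt}\|h\|_w\le-\frac{c_0}2\|h\|_w+C\|h\|_0+\|S\|_w.\tag{10}$$

*Proof.* By (5), or by (6) with $\eta=c_0/(4C_0)$,
$$\iint F_*|u|\,b\,(w'+w'_*+w_*)\,d\sigma\,dv_*\le\tfrac14\nu_Fw+C\langle v\rangle.$$
This is at most $\frac13\nu_Fw$ for large $|v|$, which proves the first claim. For large $|v|$ we also have $v\cdot\nabla w\le\langle v\rangle w$. So the last term of (9) is at most $\frac16\|\nu_Fh\|_w+C\|h\|_0$, and (10) follows. ∎

### 2.2 Dependence on $\alpha$

Identify $\mathbb C$ with the first coordinate plane of $\mathbb R^N$. Write $u=rO1$ and $\sigma=Oe^{i\theta}$ with $O\in O(N)$ and $0<\theta<\pi$. Then $du\,d\sigma=c_Nr^{N-1}\sin^{N-2}\theta\,dr\,d\theta\,dO$, where $dO$ is Haar measure. The two outgoing velocities are $v-rOz_\alpha$, with
$$z_\alpha=\tfrac\beta2(1-e^{i\theta})\qquad\text{or}\qquad z_\alpha=1-\tfrac\beta2(1-e^{i\theta}).$$
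Note that $|z_1|=\sin\frac\theta2$ or $\cos\frac\theta2$, and $|z_\alpha-z_1|\le\varepsilon/2$. Summing over the two values of $z_\alpha$,
$$\begin{gathered}\int Q^+(f,g)\psi=\frac{c_N}2\int g(v)\int_0^\pi b(\cos\theta)\sin^{N-2}\theta\sum\mathcal I(z_\alpha)\,d\theta\,dv,\\ \mathcal I(z)=\iint f(v-rO1)\,\psi(v-rOz)\,r^Ndr\,dO.\end{gathered}\tag{11}$$

**Lemma 2.** *For $j\ge1$ and $\varepsilon\le\frac14$,*
$$\|Q_\alpha(f,g)-Q_1(f,g)\|_j\le C_j\,\varepsilon^{1/4}\,(\|f\|_{2j+1}+\|\nabla f\|_2)\,\|g\|_{2j+1}.$$

*Proof.* The loss terms cancel. Let $|\psi|\le1$. The angles with $|z_1|<\sqrt\varepsilon$ contribute at most $C\sqrt\varepsilon\|f\|_1\|g\|_1$ to (11).

For the other angles, $p=z_1/z_\alpha$ satisfies $|p-1|\le\sqrt\varepsilon$. Multiplication by $p$ is a rotation followed by a dilation, so a change of the variables $(r,O)$ gives
$$\mathcal I(z_\alpha)=|p|^{N+1}\iint f(v-rOp)\,\psi(v-rOz_1)\,r^Ndr\,dO.$$
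Differentiating along the segment from $1$ to $p$,
$$|\mathcal I(z_\alpha)-\mathcal I(z_1)|\le C\sqrt\varepsilon\,\langle v\rangle^2(\|f\|_1+\|\nabla f\|_2).$$
Thus $\|(Q_\alpha-Q_1)(f,g)\|_0\le C\sqrt\varepsilon(\|f\|_1+\|\nabla f\|_2)\|g\|_2$. Interpolate with (4). ∎

## 3. The equation at unit temperature

Let $g$ solve (2) with $\tau\ge0$, mass $1$ and zero momentum, and let $N\ell(t)^2$ be its energy. Write $g_t=U_{\ell(t)}F_{s(t)}$ with $s(t)=\int_0^t\ell$. Then $\mathbf m(F_s)=(1,0,N)$, and (1) and (3) give
$$\partial_sF+\kappa(F)DF=Q(F,F),\qquad\kappa(F)=\frac{1-\alpha^2}{2N}\,\Gamma(F,F),\tag{12}$$
$$\frac d{dt}\frac1\ell=-\frac\tau\ell+\kappa(F_{s(t)}).\tag{13}$$
We call $F$ a *normalized solution*. By Jensen's inequality, $c\varepsilon\le\kappa(F)\le C\varepsilon\|F\|_3$.

**Lemma 3.** *For small $\varepsilon$, normalized solutions exist for all $s\ge0$, and $\sup_s\|F_s\|_3$ is bounded in terms of $\|F_0\|_3$. Moreover,*
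$$\|F_s\|_j\le C_j\ \text{ for all }j,\qquad\kappa(F_s)\le C\varepsilon,\qquad\nu_{F_s}\ge c\langle v\rangle\tag{14}$$
*for $s\ge1$, with constants independent of $F_0$. If $F_0=M$, then (14) holds for $s\ge0$.*

*Proof.* Let $j\ge k$. Use the first inequality of (5), the bound $(x+y)^j\le x^j+y^j+C_j(x^{j-1}y+xy^{j-1})$, and Jensen's inequality $\nu_F\ge b_0|v|$. They give
$$\frac d{ds}\|F\|_j\le-\tfrac78b_0\|F\|_{j+1}+(C_j+j\kappa(F))\|F\|_j.$$
First take $j=k$. By log-convexity, $\|F\|_3\|F\|_k\le\|F\|_2\|F\|_{k+1}$, so the term containing $\kappa$ is absorbed for small $\varepsilon$. Since $\|F\|_{j+1}\ge\|F\|_j^{1+1/j}$, we get $\|F_s\|_k\le C(1+s^{-k})$.

Thus $\kappa\le C\varepsilon$ for $s\ge\frac12$, and the same differential inequality bounds every moment for $s\ge1$. If $F_0=M$, it bounds them from $s=0$. By (13) with $\tau=0$, $1/\ell$ grows at most linearly in $t$, so $s(t)\to\infty$. By Cauchy–Schwarz,
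$$\nu_F\ge b_0\Big(\int F_*|u|^2\Big)^2\Big/\int F_*|u|^3\ge c\langle v\rangle.$$

It remains to bound $\|F_s\|_3$ near $s=0$. The weight $\psi=\langle v\rangle^2\min(\langle v\rangle,R)$ satisfies
$$\psi'+\psi'_*\le(\langle v\rangle^2+\langle v_*\rangle^2)\min(\langle v\rangle+\langle v_*\rangle,R)\le\psi+\psi_*+\langle v\rangle^2\langle v_*\rangle+\langle v\rangle\langle v_*\rangle^2.$$
Testing with $\psi$ and letting $R\to\infty$ gives $\|F_s\|_3\le\|F_0\|_3+C\int_0^s\|F\|_3^2$. Hence $\|F_s\|_3\le2\|F_0\|_3$ for $s\le c/\|F_0\|_3$. ∎

## 4. The linear estimate

**Proposition 4.** *There are $\delta,\lambda>0$, depending only on $N$ and $b$, with the following property. Suppose*
$$0\le\varepsilon\le\delta,\qquad0\le\kappa(t)\le\delta,\qquad F_t\ge0,\qquad\|F_t-M\|_{k+1}\le\delta.$$
*Then for every admissible $w$, solutions of (8) satisfy*
$$\|h_t\|_w\le Ce^{-2\lambda t}\|h_0\|_w+C\int_0^te^{-2\lambda(t-t')}\big(\|S_{t'}\|_w+|\mathbf m(h_{t'})|\big)\,dt',\tag{15}$$
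*where $C$ depends only on $w$ and $\sup_t\|F_t\|_{w\langle v\rangle}$.*

By Gronwall's lemma it follows that, for $\varepsilon$ small in terms of $C'$,
$$\mathbf m(h_t)=0\ \text{ and }\ \|S_t\|_k\le C'\varepsilon\|h_t\|_k\ \text{ for all }t\quad\Longrightarrow\quad\|h_t\|_k\le Ce^{-\lambda t}\|h_0\|_k.\tag{16}$$

*Proof.* Write $\nu=\nu_M\ge\nu_0\langle v\rangle$, and put $6\lambda=\min(\lambda_0,\nu_0/2)$.

*Step 1: splitting.* Take $R_0$ from Lemma 1 with $F=M$ and $w=\langle v\rangle^k$. Define $A$ by (7) with $F=M$ and $\alpha=1$, restricting the integral to
$$|v|\le R_0,\qquad|u|\le R,\qquad\sin\theta\ge1/R.$$
There $|z_1|\ge1/(2R)$, so the coordinates of (11) give $|\int(Ah)\psi|\le C_R\|h\|_0\|\psi\|_0$. Thus $|Ah|\le C_R\|h\|_0$, and $Ah$ is supported in a fixed ball. Hence $A:L^1\to\mathsf H$ is bounded.

If $h$ is supported in $\{|v|\le R_0\}$, Lemma 2 gives $\|K_Mh-Ah\|_k\le C(\varepsilon^{1/4}+R^{-1})\|h\|_0$. If $h$ vanishes there, then $Ah=0$ and Lemma 1 applies. So we can fix $R$ such that, for small $\varepsilon$ and all $h$,
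$$\|(K_M-A)h\|_k\le\tfrac13\|\nu h\|_k.$$
Let $L_t=2Q(F_t,\cdot)$. By (4) and Lemma 2, for small $\delta$,
$$\|(L_t+\nu-A)h\|_k\le\tfrac12\|\nu h\|_k,\qquad\|(L_t-L)p\|_k\le C\delta^{1/4}\|p\|_{\mathsf H}.\tag{17}$$

*Step 2: the case $\kappa=0$, $w=\langle v\rangle^k$.* Let $p$ solve $\partial_tp=(L-A)p+Ah$ in $\mathsf H$, with $p_0=0$. It is a strong solution, since $L$ is self-adjoint and nonpositive and $A$ is bounded. With $q=h-p$,
$$\partial_tp=Lp+Aq,\qquad\partial_tq=(L_t-A)q+(L_t-L)p+S.$$
We have $\|\mathsf Pp\|_{\mathsf H}\le C|\mathbf m(p)|\le C(|\mathbf m(h)|+\|q\|_k)$. So (B) and (17) give
$$\begin{aligned}\frac d{dt}\|p\|_{\mathsf H}&\le-6\lambda\|p\|_{\mathsf H}+C_1\|q\|_k+C_1|\mathbf m(h)|,\\ \frac d{dt}\|q\|_k&\le-6\lambda\|q\|_k+C\delta^{1/4}\|p\|_{\mathsf H}+\|S\|_k.\end{aligned}$$
For $\delta\le\delta_0$ small, the quantity $E=\|q\|_k+\frac{3\lambda}{C_1}\|p\|_{\mathsf H}$ therefore satisfies $E'\le-3\lambda E+C(\|S\|_k+|\mathbf m(h)|)$. This proves (15) with $3\lambda$ in place of $2\lambda$.

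*Step 3: the drift.* Consider an interval $[t_0,t_0+T]$ with $\delta T\le1$, and let $\ell=\exp\int_{t_0}^t\kappa\in[1,e]$. By (3), $U_{1/\ell}h$ solves (8) with no drift, source $U_{1/\ell}S$ and background $\ell U_{1/\ell}F$. This background is within $C\delta(1+T)$ of $M$ in $L^1_{k+1}$.

So if $C\delta(1+T)\le\delta_0$, Step 2 gives (15) on this interval, with rate $3\lambda$ and a constant $C_2$ independent of $T$. Choose first $T$ with $C_2e^{-\lambda T}\le1$, and then $\delta$. Iterating over consecutive intervals gives (15) for $w=\langle v\rangle^k$.

*Step 4: other weights.* For small $\delta$ we have $\nu_{F_t}\ge\frac12\nu_0\langle v\rangle$ and $\kappa\le\nu_0/12$. So (10) holds with damping rate $\nu_0/4\ge3\lambda$. Bound its term $\|h\|_0$ by Step 3 and integrate. ∎

## 5. Every solution comes close to the Maxwellian

**Proposition 5.** *For every $\eta>0$ there are $s_\eta\ge1$ and $\varepsilon_\eta>0$ such that, if $\varepsilon\le\varepsilon_\eta$, every normalized solution satisfies $\|F_s-M\|_{k+1}\le\eta$ for all $s\ge s_\eta$.*

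The proof uses two lemmas.

**Lemma 6.** *Let $f$ have mass $1$ and solve $\partial_tf=Q(f,f)$ on $[0,t_1]$. Suppose $\nu_{f_t}\ge c_0$ and $\|f_t\|_j\le C_j$ for all $j$. Then, with $C$ independent of $t_1$,*
$$\|\Delta_yf_t\|_0\le C(|y|^{1/7}+e^{-c_0t/2}).$$

*Proof.* We may assume $|y|\le1$. Put $\chi_{t,t'}=\exp(-\int_{t'}^t\nu_f)$. Since $|\nabla\nu_f|\le b_0$, we have $\|\chi_{t,t'}\|_{W^{1,\infty}}\le Ce^{-c_0(t-t')/2}$. Applying Duhamel's formula twice,
$$f_t=R_t+\int_0^t\!\!\int_0^{t'}\chi_{t,t'}\,Q^+\big(f_{t'},\,\chi_{t',t''}Q^+(f_{t''},f_{t''})\big)\,dt''dt',\qquad\|R_t\|_0\le C(1+t)e^{-c_0t}.$$
So it suffices to prove $\|\Delta_y\mu\|_0\le C|y|^{1/7}$ for $\mu=Q^+(f,\chi Q^+(g,g))$, when $\|\chi\|_{W^{1,\infty}}\le1$ and $f,g$ have bounded moments.

Fix the three incoming velocities $v_1,v_2,v_3$, to be integrated against $g(v_1)g(v_2)f(v_3)$. Below, $\Lambda$ denotes bounds that are polynomial in $|v_1|,|v_2|,|v_3|$.

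The first collision produces $X=x_0+r\sigma$, with $x_0$ fixed and $r=\frac\beta2|v_1-v_2|$. Put $u=X-v_3$. The two outcomes of the second collision are
$$Y=v_3+d\,u+\tfrac\beta2|u|\,\omega,\qquad\omega\in\mathbb S^{N-1},\quad d\in\{\tfrac\beta2,1-\tfrac\beta2\}.$$
Each contributes a measure $\psi\mapsto\iint\psi(Y)\,m\,d\sigma\,d\omega$, where
$$m=\beta^{-1}r\,b(\widehat{v_1-v_2}\cdot\sigma)\,\chi(X)\,|u|\,b(\pm\hat u\cdot\omega).$$
The function $m$ is $\Lambda$-Lipschitz in $(\sigma,\omega)$, and $|m|\le Cr|u|$.

We integrate by parts on the two spheres. Let
$$Z=(-\sigma_2,\sigma_1,0,\dots,0),\qquad J=Z\cdot(d\,\omega+\tfrac\beta2\hat u),\qquad W=r|u|J,$$
and let $P$ be the projection onto $\omega^\perp$. With tangential gradients, and for any vector $e$,
$$Z\cdot\nabla_\sigma Y=r(J\omega+d\,PZ),\qquad e\cdot\nabla_\omega Y=\tfrac\beta2|u|Pe.$$
For a unit vector $e$, the vector field
$$V=|u|(e\cdot\omega)\,Z\cdot\nabla_\sigma+\tfrac{2r}\beta\big(Je-d\,(e\cdot\omega)Z\big)\cdot\nabla_\omega$$
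therefore satisfies $VY=We$. Its size and its divergence are at most $\Lambda$, and $W$ is $\Lambda$-Lipschitz. Hence, for $0<\eta\le1$,
$$\Big|\iint\partial_e\psi(Y)\,\frac{mW^2}{W^2+\eta^2}\Big|=\Big|\iint\psi(Y)\operatorname{div}\Big(\frac{mW}{W^2+\eta^2}V\Big)\Big|\le\Lambda\eta^{-2}\|\psi\|_{L^\infty}.$$
The rest of the measure has total variation at most
$$\iint\frac{|m|\,\eta^2}{W^2+\eta^2}\le\iint|m|\Big(\frac\eta{|W|}\Big)^{1/3}\le\Lambda\eta^{1/3}\iint|J|^{-1/3}\le\Lambda\eta^{1/3}\int|Z|^{-1/3}d\sigma\le\Lambda\eta^{1/3}.$$
Here we used $d\ge\frac14$ and $\sup_{x\in\mathbb R}\int|x+\omega_1|^{-1/3}d\omega<\infty$, which holds for all $N\ge2$.

Thus $\|\Delta_y\mu\|_0\le C(|y|\eta^{-2}+\eta^{1/3})$. Take $\eta=|y|^{3/7}$. ∎

For $\phi>0$ put $\Phi=\phi\phi_*$, and let $\Phi'$ be its value after an elastic collision. The elastic entropy production is
$$I(\phi)=-\int Q_1(\phi,\phi)\log\phi=\frac14\iiint b|u|(\Phi'-\Phi)\log\frac{\Phi'}\Phi\ge\frac{b_m}2\iiint|u|\frac{(\Phi'-\Phi)^2}{\Phi'+\Phi}.$$

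**Lemma 7.** *If $\mathbf m(\phi)=(1,0,N\vartheta)$, then the Fourier transforms satisfy*
$$\sup_\xi|\hat\phi-\hat M|\le C\big(\sqrt{I(\phi)}+|\vartheta-1|\big),$$
*where $C$ depends only on a bound for $\|\phi\|_3$.*

*Proof.* For $i\ne j$, the field $\Omega=u_i(\partial_{v_j}-\partial_{v_{*j}})-u_j(\partial_{v_i}-\partial_{v_{*i}})$ rotates $u$ and fixes $v+v_*$. So for a smooth function $\psi$,
$$\Psi:=\Omega\big(\psi(v)v_{*i}\big)=v_{*i}(u_i\partial_j\psi-u_j\partial_i\psi)+u_j\psi$$
has mean zero on each sphere where $v+v_*$ and $|u|$ are fixed. The function $\int\Phi'd\sigma$ is constant on these spheres, so $\iiint\Phi'\Psi=0$.

Suppose $|\Psi|^2\le B^2|u|^2(1+|v|^2+|v_*|^2)$. This bound is invariant under elastic collisions, so Cauchy–Schwarz gives
$$\Big|\iint\Phi\Psi\Big|=\frac1{|\mathbb S^{N-1}|}\Big|\iiint(\Phi-\Phi')\Psi\Big|\le CB\sqrt I.$$
Let $\Sigma$ be the covariance matrix of $\phi$. Integrating in $v_*$, we obtain
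$$\Big|\int\phi\,(v_j\psi-\Sigma_{ii}\partial_j\psi+\Sigma_{ij}\partial_i\psi)\Big|\le CB\sqrt I.$$
Put $\eta=\sqrt I+|\vartheta-1|$. The choices $\psi=v_j$ and $\psi=v_i$ bound $\Sigma_{jj}-\Sigma_{ii}$ and $\Sigma_{ij}$. Since $\operatorname{tr}\Sigma=N\vartheta$, it follows that $|\Sigma-\mathrm{Id}|\le C\eta$.

Taking for $\psi$ the plane wave of frequency $\xi$ now gives $|\nabla\hat\phi+\xi\hat\phi|\le C\eta\langle\xi\rangle$. Integrating along rays,
$$|\hat\phi(\xi)-e^{-|\xi|^2/2}|\le C\eta\,e^{-|\xi|^2/2}\int_0^{|\xi|}\langle x\rangle e^{x^2/2}dx\le C\eta.\qquad∎$$

*Proof of Proposition 5.* Let $r>0$ be small, $T=r^{-1/30}$ and $\varepsilon\le r^8$. We show that $\|F_{s_0+2T}-M\|_0\le Cr^c$ for every $s_0\ge1$. The proposition then follows from (14) by interpolation.

Let $f_t=U_{\ell(t)}F_{s_0+s(t)}$ be the solution of $\partial_tf=Q(f,f)$ with datum $F_{s_0}$. By (13) and (14), $1\le1/\ell\le1+Cr$ on $[0,3T]$. So Lemma 6 applies, and for $T\le t\le3T$,
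$$\|\Delta_yf_t\|_0\le C(|y|^{1/7}+r),\qquad\|\Delta_yf_t\|_2\le C\langle y\rangle^2(|y|^{1/7}+r)^{1/2}.\tag{18}$$

*An approximate $H$-theorem.* Let $\zeta$ be the probability density proportional to $\langle y\rangle^{-N-6}$, and put $\phi_t=f_t*U_r\zeta$. At least half the mass of $f_t$ lies in $\{|v|^2\le2N\}$. Hence
$$cr^6\langle v\rangle^{-N-6}\le\phi\le Cr^{-N},\qquad\|\phi\|_4\le C,\qquad\|\nabla\phi\|_2\le C/r.$$
In particular $|\log\phi|\le C|\log r|\langle v\rangle$. The temperature of $\phi$ is nonincreasing and equals $1+O(r)$.

By (3), $\partial_t\phi=\int U_r\zeta(y)\,Q(f^y,f^y)\,dy$. So on $[T,3T]$, (4) and (18) give
$$\|\phi-f\|_2+\|\partial_t\phi-Q(f,f)\|_1\le Cr^{1/14}.$$
By (4) and Lemma 2, it follows that $\|\partial_t\phi-Q_1(\phi,\phi)\|_1\le Cr^{1/14}$. The relative entropy $H(t)=\int\phi_t\log(\phi_t/M)$ therefore satisfies
$$0\le H\le C|\log r|,\qquad H'\le\int\partial_t\phi\,\log\phi\le-I(\phi)+Cr^{1/15}\quad\text{on }[T,3T].\tag{19}$$

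*One good time.* By (19), there is $t_*\in[T,2T]$ with $I(\phi_{t_*})\le Cr^{1/31}$. At this time Lemma 7 gives $|\hat\phi-\hat M|\le Cr^{1/62}$. For $0<R<1$ we deduce the pointwise bound
$$|(\phi-M)*U_RM|\le CR^{-N}r^{1/62}.$$
Integrate this over $|v|\le1/R$, use the second moment outside that ball, and remove the convolution by (18). This gives
$$\|\phi_{t_*}-M\|_0\le C\big(R^{-2N}r^{1/62}+R^2+R^{1/7}+r\big)\le Cr^c,$$
when $R$ is a small enough power of $r$. Since $\int M\log(\phi/M)\le0$, interpolation yields, with a smaller $c$,
$$H(t_*)\le\int(\phi-M)\log(\phi/M)\le C|\log r|\,\|\phi-M\|_2\le Cr^c.$$

*Later times.* By (19), $H(t)\le H(t_*)+Cr^{1/30}$ on $[2T,3T]$. The Csiszár–Kullback–Pinsker inequality $\|\phi-M\|_0^2\le2H$ then gives $\|f_t-M\|_0\le Cr^c$ on this interval. Since $\ell=1+O(r)$, also $\|F_{s_0+s(t)}-M\|_0\le Cr^c$. Finally, $s(t)=2T$ for some $t\in[2T,3T]$. ∎

## 6. Proof of the theorem

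Take $\delta$ from Proposition 4, and let $\bar s=s_{\delta/2}$ be given by Proposition 5.

### 6.1 Regularity from Galilean invariance

Let $F$ be the normalized solution with $F_0=M$. We prove by induction on $n\ge1$ that there is $y_n>0$ with
$$\|\Delta_y^nF_s\|_j\le C_{n,j}|y|^n\qquad(j\ge k,\ s\ge0,\ |y|\le y_n).\tag{20}$$
Fix $s_1$, write $\kappa(s)=\kappa(F_s)$, and put $y(s)=y\exp(-\int_s^{s_1}\kappa)$ for $s\le s_1$. Since $y'=\kappa y$, every translate $F^{iy(s)}$, $0\le i\le n$, solves $\partial_sF+\kappa(s)DF=Q(F,F)$. By the discrete Leibniz rule, $h_s=\Delta^n_{y(s)}F_s$ solves (8) with background $\frac12(F+F^{ny(s)})$ and source
$$S=\sum_{0<i<n}\binom niQ\Big(\Delta_{y(s)}^iF,\ \big(\Delta_{y(s)}^{n-i}F\big)^{iy(s)}\Big).$$
By (4) and the induction hypothesis, $\|S\|_j\le C|y|^n$; for $n=1$ there is no source. Also $\|h_0\|_j\le C|y|^n$. Moving the differences onto $1,v,|v|^2$ shows that $|\mathbf m(h_s)|\le C|y|^n$.

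On $[0,\bar s]$ use (10) and Gronwall's lemma. After time $\bar s$ the background is within $\delta$ of $M$ if $y_n$ is small, and we use (15). This proves (20).

By (20), $\hat F_s$ decays faster than any power, so $F_s$ is smooth. Letting $y\to0$ bounds the directional derivatives of every order, and hence all derivatives, in every $L^1_j$. So this solution is bounded in the Schwartz space, uniformly in $s$ and $\alpha$. We now call it $F^\circ$.

### 6.2 The profile, and proof of (i)

Let $F$ be any normalized solution. Then $h=F-F^\circ$ satisfies $\mathbf m(h)=0$ and
$$\partial_sh+\kappa(F)Dh=Q(F+F^\circ,h)-\big(\kappa(F)-\kappa(F^\circ)\big)DF^\circ.$$
For $s\ge\bar s$, the last term has $L^1_k$ norm at most $C\varepsilon\|h\|_k$. By (16), $\|F_s-F^\circ_s\|_k\le Ce^{-\lambda s}$.

Taking $F=F^\circ_{\cdot+s'}$ with any $s'>0$ shows that $F^\circ_s$ is Cauchy as $s\to\infty$. Its limit $G=G_\alpha$ is a stationary solution of (12), bounded in the Schwartz space uniformly in $\alpha$. Every normalized solution satisfies
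$$\|F_s-G\|_k\le Ce^{-\lambda s}\qquad(s\ge1).\tag{21}$$
In particular $G$ is the only stationary normalized solution. Put $\kappa_\alpha=\kappa(G_\alpha)$. By (13), the only stationary solution of (2) is $U_{\tau/\kappa_\alpha}G_\alpha$. This proves (i), and shows that
$$\bar G_\alpha=U_{\ell_\alpha}G_\alpha,\qquad\ell_\alpha=\frac{2N}{(1+\alpha)\Gamma(G_\alpha,G_\alpha)}\in[c,C],\qquad\ell_\alpha\kappa_\alpha=\varepsilon.\tag{22}$$
Set $G_1=M$ and $\kappa_1=0$. Since $\Gamma(M,M)=2^{3/2}b_1\int M|v|^3$, we have $\ell_1^2=\bar\theta_1$. So (22) also holds at $\alpha=1$.

### 6.3 Exponential tails

For $0\le a\le1$ and large $n$, let $w=e_n(a\langle v\rangle)$, $m(a)=\|G\|_w$ and $m_1(a)=\|G\|_{w\langle v\rangle}$. Test the equation $Q(G,G)=\kappa_\alpha DG$ against $w$. By (6) and the bound $\nu_G\ge c_0\langle v\rangle$,
$$c_0m_1\le\eta\,m\,m_1+C_\eta+\kappa_\alpha m_1.$$
Take $\eta=c_0/8$, and note that $\kappa_\alpha\le c_0/4$ for small $\varepsilon$. As long as $m(a)\le2$, we get $m'(a)\le m_1(a)\le C$. Since $m(0)=1$, we have $m(a_0)\le2$ for some $a_0\in(0,1]$ independent of $n$ and $\alpha$. Hence $\int Ge^{a_0\langle v\rangle}\le2$.

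Let $\mathcal Y$ be the Fréchet space of smooth functions whose derivatives of all orders lie in $L^1(e^{a\langle v\rangle})$ for every $a<a_0$. On unit cubes, apply the Gagliardo–Nirenberg inequality $\|G\|_{W^{i,1}}\le C\|G\|_{L^1}^{1-i/n}\|G\|_{W^{n,1}}^{i/n}$ with $n$ large. Together with the Schwartz bounds, it shows that the $G_\alpha$ are bounded in $\mathcal Y$.

### 6.4 Proof of (ii)

In this subsection $O(r)$ means that each norm of $\mathcal Y$ is at most a constant times $r$. Let
$$\mathcal N(\alpha,F)=Q_\alpha(F,F)-\tfrac{1-\alpha^2}{2N}\Gamma(F,F)DF,$$
so that $\mathcal N(\alpha,G_\alpha)=0$.

The outgoing velocities are affine in $\alpha$, with slopes $\pm(|u|\sigma-u)/4$. Differentiating the weak form shows that $\partial_\alpha^iQ_\alpha(f,g)$, $i\ge1$, is a sum of $i$-th derivatives of gain integrals with extra factors bounded by $|u|^i$. These integrals commute with translations, so their derivatives fall on $f$ and $g$. As in (4), $\mathcal N$ and its $\alpha$-derivatives are therefore polynomial maps of $\mathcal Y$, bounded on bounded sets uniformly in $\alpha$.

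For $\alpha,\alpha'\in[\alpha_*,1]$ define
$$B_{\alpha,\alpha'}h=Q_\alpha(G_\alpha+G_{\alpha'},h)-\kappa_\alpha Dh-\tfrac{1-\alpha^2}{2N}\Gamma(G_\alpha+G_{\alpha'},h)\,DG_{\alpha'}.$$
We claim that
$$h\in\mathcal Y,\quad\mathbf m(h)=0,\quad B_{\alpha,\alpha'}h=O(r)\qquad\Longrightarrow\qquad h=O(r).\tag{23}$$
Regard $h$ as a constant solution of (8) and let $t\to\infty$ in (15). This gives $\|h\|_k\le C(r+\varepsilon\|h\|_k)$, so $\|h\|_k\le Cr$. The last term of $B_{\alpha,\alpha'}h$ is then $O(r)$.

For a multi-index $n$, the function $e^{|n|\kappa_\alpha t}\partial^nh$ also solves (8), and $\mathbf m(\partial^nh)=0$. Its source is $e^{|n|\kappa_\alpha t}$ times the sum of an $O(r)$ term and terms involving only lower derivatives of $h$. Apply (15) on $(-\infty,0]$ with $w=e^{a\langle v\rangle}$, $a<a_0$. Induction on $|n|\ge0$ proves (23).

By construction, $B_{\alpha,\alpha'}(G_{\alpha'}-G_\alpha)=\mathcal N(\alpha,G_{\alpha'})-\mathcal N(\alpha',G_{\alpha'})$. So the quotient $q(\alpha,\alpha')=(G_{\alpha'}-G_\alpha)/(\alpha'-\alpha)$ satisfies
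$$B_{\alpha,\alpha'}\,q=-\partial_\alpha\mathcal N(\alpha,G_{\alpha'})+O(|\alpha'-\alpha|).$$
By (23), $q=O(1)$. We may therefore replace $G_{\alpha'}$ by $G_\alpha$ in this identity:
$$B_{\alpha,\alpha}\,q=-\partial_\alpha\mathcal N(\alpha,G_\alpha)+O(|\alpha'-\alpha|).$$
By (23) again, $q(\alpha,\alpha')-q(\alpha,\alpha'')=O(|\alpha'-\alpha|+|\alpha''-\alpha|)$. Hence the derivative $\dot G_\alpha$ exists in $\mathcal Y$, and $q(\alpha,\alpha')=\dot G_\alpha+O(|\alpha'-\alpha|)$. Since $q$ is symmetric, $\dot G_\alpha$ is Lipschitz on $[\alpha_*,1]$. By (22), statement (ii) holds for any $a_*<a_0/\sup\ell_\alpha$.

### 6.5 Proof of (iii)

Write $\kappa=\kappa_\alpha$ and $\mathcal L=2Q(G,\cdot)-\kappa D$. By (3) and (22), $\mathcal L_\alpha=\ell_\alpha U_{\ell_\alpha}\mathcal LU_{\ell_\alpha}^{-1}$. The dilation only moves the parameter $a$ of the weight within a compact subset of $(0,\infty)$. So it suffices to study $\mathcal L$ on $X_w$ for $w=e^{a\langle v\rangle^\gamma}$.

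*Generation.* The transport operator $-\nu_G-\kappa D$ generates an explicit semigroup $V_t$ on $L^1(w)$, which contracts $L^1$. As in Lemma 1,
$$\tfrac56\int_0^t\|\nu_GV_{t'}h\|_w\,dt'\le(1+Ct)\|h\|_w.$$
So its resolvent gains a factor $\langle v\rangle$, and its domain is $\{h:\langle v\rangle h,\ \kappa Dh\in L^1(w)\}$. By Lemma 1, $K_G$ is relatively bounded and
$$\int_0^t\|K_GV_{t'}h\|_w\,dt'\le(\tfrac25+Ct)\|h\|_w.$$
The Miyadera–Voigt theorem [EN, Corollary III.3.16] says that such a bound, with a constant below $1$ for some $t>0$, makes the sum a generator on the same domain. Thus $\mathcal L$ is closed and generates a $C_0$-semigroup, which preserves $X_w$.

*The eigenvalue.* Differentiating the scaling identity in (3) at $\ell=1$ gives $2Q(G,DG)=DQ(G,G)-Q(G,G)$. Since $Q(G,G)=\kappa DG$,
$$\mathcal L\,DG=-\kappa\,DG.$$

*The rest of the semigroup.* Let $h_0\in\operatorname{dom}\mathcal L$. Since $\mathbf m(DG)=(0,0,-2N)$, we can write $e^{t\mathcal L}h_0=x(t)DG+q_t$ with $\mathbf m(q_t)=0$. Then
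$$\partial_tq=\mathcal Lq-(x'+\kappa x)DG.$$
Integrating against $|v|^2$ gives $x'+\kappa x=\frac{1-\alpha^2}N\Gamma(G,q)$, which is at most $C\varepsilon\|q\|_k$ in absolute value. By (16), and then (15), $\|q_t\|_w\le C_we^{-\lambda t}\|h_0\|_w$.

For small $\varepsilon$ we have $\kappa\le\lambda/2$. So $e^{\kappa t}x(t)$ converges to a limit $x_\infty(h_0)$, and
$$\|e^{t\mathcal L}h_0-e^{-\kappa t}x_\infty(h_0)DG\|_w\le C_we^{-\lambda t}\|h_0\|_w.$$
By density this holds on $X_w$. The map $h_0\mapsto x_\infty(h_0)DG$ is a bounded rank-one projection that commutes with the semigroup. On its kernel the semigroup decays like $e^{-\lambda t}$, so the spectrum there lies in $\{\operatorname{Re}\xi\le-\lambda\}$.

This gives the spectral statements, with $\mu_\alpha=-\ell_\alpha\kappa_\alpha=-\varepsilon$ and $\bar\lambda=c\lambda$, where $c$ is the lower bound in (22).

Finally, $\|D\bar G_\alpha\|_2\ge2N\ell_\alpha^2$. So by (ii), $\alpha\mapsto\phi_\alpha$ is bounded and continuous in the Schwartz space. We have $-D\bar G_1=\bar\theta_1^{-1}(|v|^2-N\bar\theta_1)\bar G_1$. Also $-D\bar G_\alpha(0)=-N\bar G_1(0)+O(\varepsilon)$, which is negative for small $\varepsilon$.

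### 6.6 Proof of (iv) and (v)

Now $\tau=\varepsilon$. Write $g_t=U_{\ell(t)}F_{s(t)}$, and let $C_*$ denote constants depending on $\mathcal E_0$ and $M_0$. By Lemma 3 and (21), for all $s\ge0$,
$$c\varepsilon\le\kappa(F_s)\le C_*\varepsilon,\qquad\|F_s-G\|_3\le C_*e^{-\lambda s}.$$
By (13), $1/\ell(t)$ is a weighted average of $1/\ell(0)$ and of values of $\kappa(F)/\varepsilon$. Hence $C_*^{-1}\le\ell\le C_*$. Equation (13) also gives
$$\varepsilon t=\log\frac{\ell(t)}{\ell(0)}+\int_0^{s(t)}\kappa(F_s)\,ds\le C_*+C\varepsilon s(t).$$
The last constant $C$ comes from (14), so it does not depend on the datum. Once $2C\varepsilon\le\lambda$, we conclude that
$$\|F_{s(t)}-G\|_3\le C_*e^{-2\varepsilon t}.\tag{24}$$
By (13), (22) and (24), the function $x=1/\ell-1/\ell_\alpha$ satisfies
$$|x'+\varepsilon x|=|\kappa(F_{s(t)})-\kappa(G)|\le C_*\varepsilon e^{-2\varepsilon t}.$$
So $|x|\le C_*e^{-\varepsilon t}$, and $z=\log(\ell/\ell_\alpha)$ obeys the same bound. By (24) and Taylor's formula in $z$,
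$$g_t=U_{e^z}\bar G_\alpha+U_\ell(F_{s(t)}-G)=\bar G_\alpha-zD\bar G_\alpha+r_\alpha(t),\qquad\|r_\alpha(t)\|_3\le C_*e^{-2\varepsilon t}.$$
This proves (iv), and the expansion in (v) with $c_\alpha=z\|D\bar G_\alpha\|_2$.

For $0\le g_0\in L^1_3$ with mass $1$ and zero momentum, define
$$\mathcal H(g_0)=\sup_{t\ge0}\,e^{\varepsilon t/2}\|g_t-\bar G_\alpha\|_2,$$
and set $\mathcal H=0$ on all other functions. By (iv), $\|g_0-\bar G_\alpha\|_2\le\mathcal H(g_0)\le C_*$. If $g_0\ne\bar G_\alpha$, the supremum is attained in the explicit interval
$$0\le t\le\frac2\varepsilon\log\frac{C_*}{\|g_0-\bar G_\alpha\|_2}.$$
By the semigroup property, $\mathcal H(g_t)\le e^{-\varepsilon(t-t')/2}\mathcal H(g_{t'})$ for $t\ge t'$. Hence $\mathcal H(g_t)$ is strictly decreasing as long as $g_t\ne\bar G_\alpha$. This completes the proof of the theorem. ∎
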